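\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\title{Hypergeometric Ball Quotients Have Bounded Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem*{MainThm}{Main Theorem}

\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\maketitle

\begin{abstract}
The Deligne--Mostow ball quotients, among them a finite cover of the moduli space of cubic surfaces, are members of continuous families. Their uniformizing local systems deform, with varying exponents, on a finite cover of the complement of the mirrors. We prove that no lattice in $PU(n,1)$, arithmetic or not, has this property when $n$ is large. For lattices with no mirror of order two the bound is $n\le 9$, attained by the moduli space of twelve points on $\mathbb{P}^1$. In particular, Doran's hypergeometric description of cubic surfaces has no analogue for cubic threefolds. The number $9$ comes from a sharp inequality $n\le 2r+1$, valid for any hyperplane arrangement whose irreducible flats have codimension at most $r$.
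\end{abstract}

\section{Introduction}

A ball quotient $\Gamma\backslash\B^n$ of finite volume and dimension $n\ge2$ is rigid \cite{W,GR}. Yet the best known ball quotients were found inside continuous families. The hypergeometric functions on the moduli space of $n+3$ points on $\mathbb{P}^1$ depend on parameters, and for finitely many parameter values their monodromy is a lattice \cite{DM,M,T}. The two facts are compatible because the family lives on the complement of some hyperplanes of the ball, and the monodromy around those hyperplanes varies.

The largest of these examples is the space of twelve points, of dimension $9$. The moduli space of cubic surfaces was uniformized by $\B^4$ in a different way \cite{ACT1}, but Doran \cite{Do} and Dolgachev, van Geemen and Kond\=o \cite{DGK} showed that it is finitely covered by a seven point example. The moduli space of cubic threefolds is uniformized by $\B^{10}$ \cite{ACT2,LS}, so it is too large for the Deligne--Mostow list.

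One might still hope to reach it with a more general kind of hypergeometric function. Several kinds exist, such as those of Couwenberg, Heckman and Looijenga \cite{CHL} and of Shen \cite{Sh}. Such families are also the main source of non-arithmetic lattices, which are known only for $n\le3$ (see \cite{De,Y}). To my knowledge no family has produced a lattice of dimension greater than $9$. We show that there is a ceiling which does not depend on the construction.

\subsection{The idea and the argument in brief}

Let $\A$ be a $\Gamma$-invariant arrangement of hyperplanes in $\B^n$. Call $(\Gamma,\A)$ \emph{hypergeometric} if, on some finite cover of the complement of $\A$, the uniformizing local system has a first order deformation that changes the monodromy around a hyperplane. Call $\Gamma$ hypergeometric if this holds when $\A$ consists of the mirrors of its complex reflections. We assume nothing about differential equations or integral representations. Precise definitions are in Section \ref{Arr}.

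Such a deformation has a residue along each intersection $Y$ of hyperplanes. The residue is a self-adjoint operator on the normal space of $Y$. That normal space is a negative bundle along $Y$, and this forces the gap between the extreme eigenvalues to grow on some smaller intersection, as long as $\dim Y\ge2$. So the largest gap occurs on a curve. Only two irreducible pieces of the normal space are needed to carry two eigenvalues, and so $n-1$ is a sum of at most two of their ranks.

An irreducible finite reflection group with no mirror of order two has rank at most $4$. This gives $9=2\cdot4+1$. With mirrors of order two, symmetric and monomial groups of any rank can occur. For those the gap can grow only in small steps, which requires many nearly orthogonal hyperplanes. The Hodge--Riemann relations forbid this.

Write $r(\A)$ for the largest codimension of an irreducible intersection of members of $\A$.

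\begin{MainThm}
Let $\Gamma$ be any lattice in $PU(n,1)$, $n\ge2$.
\begin{enumerate}
\item If $(\Gamma,\A)$ is hypergeometric, then $n\le 2r(\A)+1$. Equality holds for the spaces of $6$, $8$ and $12$ equally weighted points on $\mathbb{P}^1$.
\item If $\Gamma$ is hypergeometric, then $n<20000$. If in addition no mirror has order two, then $n\le9$, and this is sharp.
\item If $n\ge16$, the uniformizing representation of the orbifold fundamental group of the mirror complement is infinitesimally rigid.
\end{enumerate}
\end{MainThm}

\subsection{Contents of paper}

Section \ref{Arr} gives definitions and examples. Section \ref{Res} proves the inequality $n\le2r+1$ and applies it to cubic surfaces and threefolds. Section \ref{Two} treats mirrors of order two. Section \ref{Rem} says what remains open.

The deformations studied here are those of complex hyperbolic cone structures, for which Kojima \cite[Problem 2]{K} asked for a general theory. In real hyperbolic dimension three, by contrast, the cone angles along a link can always be varied when they are at most $2\pi$ \cite{HK}. Our dimension bounds are in the spirit of Vinberg's theorem on real hyperbolic reflection groups \cite{V}.

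Several ingredients are borrowed. Attaching exponents to the strata of an arrangement and restricting to them is the method of \cite{CHL}, and Lemma \ref{balance} is a relative of the proportionality relations of \cite{BHH}. Cycles with local coefficients are studied in \cite{FM,BMM}. The use of a Jacobi polynomial to limit a set of angles comes from \cite{DGS}. The closest negative results I know concern particular spaces: branched covers along smooth totally geodesic divisors \cite{ST}, and certain spaces of weighted points \cite{NM}.

\section{Arrangements and the Ancestral Examples}\label{Arr}

Let $V$ carry a Hermitian form $h$ of signature $(n,1)$, $n\ge2$, and let $\B^n$ be the set of negative lines. A subball $Y$ spans a subspace $V_Y$, and $N_Y=V_Y^\perp$ is positive definite. For a hyperplane $H$, a nonzero vector of $N_H$ is a \emph{root}, and $\pi_H$ is the orthogonal projection onto $N_H$. Fix a lattice $\Gamma\subset PU(V)$.

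\begin{Def}
A \emph{flat} of a set of hyperplanes is a nonempty intersection of some of them. An \emph{arrangement} is a locally finite $\Gamma$-invariant set $\A$ of hyperplanes such that the flats form finitely many orbits, and the stabilizer of each flat of positive dimension acts on it as a lattice.
\end{Def}

Let $Y$ be a flat. Join the roots of two hyperplanes containing $Y$ if they are not orthogonal. The connected pieces of this graph span mutually orthogonal subspaces with sum $N_Y$. We call them the \emph{components} of $Y$, and call their dimensions \emph{ranks}. The sum of any nonempty set of components is $N_F$ for a flat $F\supset Y$ with just those components. The largest rank of a component of a flat is $r(\A)$.

Let $Z$ be a flat of codimension one in $Y$, with unit normal $w\in V_Y$, so that $N_Z=N_Y\oplus\mathbb{C}w$. Exactly one component of $Z$ is not a component of $Y$. This \emph{new} component is the sum of $\mathbb{C}w$ and some components of $Y$, possibly none, which we say it \emph{absorbs}.

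Let $\B^\circ$ be the complement of $\A$ in $\B^n$, and let $\Pi$ be the orbifold fundamental group of $\Gamma\backslash\B^\circ$. It is an extension of $\Gamma$ by $\pi_1(\B^\circ)$, and the quotient map $\rho:\Pi\to\Gamma\subset PGL(V)$ is the \emph{uniformizing representation}. Put $\g=\mathfrak{sl}(V)$. The group $\pi_1(\B^\circ)$ is generated by meridians of the hyperplanes and acts trivially on $\g$.

\begin{Def}\label{hyp}
The pair $(\Gamma,\A)$ is \emph{hypergeometric} if there are a subgroup $\Pi'\subset\Pi$ of finite index and a class $\xi\in H^1(\Pi',\g)$ that is nonzero on some power of a meridian.
\end{Def}

This holds whenever $\rho|_{\Pi'}$ lies in a differentiable family of representations in which a local exponent has nonzero derivative.

A \emph{mirror} is a hyperplane fixed pointwise by a nontrivial element of $\Gamma$. Its \emph{order} is the order of its pointwise stabilizer. The mirrors form an arrangement, since their flats are fixed sets of finite subgroups. We call $\Gamma$ \emph{hypergeometric} if it is so for this arrangement. By inflation, $\Gamma$ is hypergeometric as soon as a subgroup of finite index is.

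\begin{Prop}[after \cite{DM,M}]\label{examples}
Every Deligne--Mostow lattice with $n\ge2$ is hypergeometric. For $6$, $8$ and $12$ unordered points of equal weight, the collision hyperplanes form a hypergeometric arrangement with $(n,r)=(3,1)$, $(5,2)$ and $(9,4)$ respectively. In the last case every mirror has order three.
\end{Prop}
\begin{proof}
The collision hyperplanes are mirrors. Their complement is finitely covered by the moduli space of ordered distinct points. On that space the weights $\mu_i$ vary freely subject to $\sum\mu_i=2$, and the exponent at a collision is $1-\mu_i-\mu_j$.

The components of a flat correspond to clusters of $k\ge2$ coincident points of total weight less than $1$, and have rank $k-1$. For the weights $1/3$, $1/4$, $1/6$ this allows $k\le2,3,5$. For twelve points a collision has order three, and there are no other mirrors, since no permutation fixes a divisor in the space of ordered distinct points.
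\end{proof}

Suppose that $\A$ is a union of $\Gamma$-orbits of mirrors. The reflections of $\Gamma$ in the members of $\A$ through a flat $Y$ generate a finite group $W_Y$. Each mirror of $W_Y$ is conjugate to the mirror of a generator, and so lies in $\A$. Hence the components of $Y$ correspond to the irreducible factors of $W_Y$, and the flats containing $Y$ correspond to its nontrivial parabolic subgroups. We will name a component by its group. We need the following consequences of the Shephard--Todd classification of irreducible finite reflection groups \cite{LT}.

\begin{enumerate}
\item[(R1)] If no mirror has order two, the rank is at most $4$.
\item[(R2)] Apart from $E_8$, a group of rank $k\ge8$ is the symmetric group $A_k$ (\emph{type A}) or a group $G(m,p,k)$ with $m\ge2$ (\emph{type G}). In type A the mirrors are $x_i=x_j$. In type G they are $x_i=\zeta x_j$ with $\zeta^m=1$, together with $x_i=0$ if $p<m$. The mirrors involving two coordinates, which we call \emph{links}, are all conjugate. A flat is described by disjoint blocks of coordinates that agree up to given roots of unity and, in type G, at most one block of coordinates that vanish.
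\item[(R3)] In rank at least $3$, the only groups with more than one class of mirrors are $G(m,p,k)$ with $p<m$, $G_{26}$ and $F_4$. The group $G_{26}$ has no parabolic subgroup $A_2$, and $F_4$ is not a proper parabolic subgroup of an irreducible group.
\end{enumerate}

Finally, a smooth ball quotient of finite volume and dimension at least two becomes a projective variety after adding finitely many points. This is the Baily--Borel theorem in the arithmetic case and is proved in general in \cite{Mok}. General linear sections therefore give complete curves in it and, in dimension at least three, complete surfaces.

\section{Residues and the Bound $2r+1$}\label{Res}

Let $(\Gamma,\A)$ be hypergeometric, with $\Pi'$ and $\xi$ as in Definition \ref{hyp}. Shrinking $\Pi'$, we may assume that $\Gamma_0=\rho(\Pi')$ is torsion free and lifts to $SU(V)$. Then $\Pi'$ defines a finite unramified cover $\B'\to\B^\circ$ on which $\Gamma_0$ acts. The module $\g$ is the complexification of the space of traceless self-adjoint operators. Taking a real or imaginary part, we may represent $\xi$ by a closed $\Gamma_0$-equivariant $1$-form on $\B'$ with values in that space.

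Let $Y$ be a flat of positive dimension, and let $Y^\circ$ be the complement in $Y$ of the smaller flats. Take a small ball $O\subset\B^n$ centered at a point of $Y^\circ$. A \emph{branch} at $Y$ is a connected component $\beta$ of the preimage of $O\cap\B^\circ$ in $\B'$. The circle acting by scalars on $N_Y$ and trivially on $V_Y$ preserves $O\cap\B^\circ$. Let $\gamma_Y$ be one of its orbits. Some multiple $k\gamma_Y$ lifts to a loop in $\beta$, and we define $C(\beta)$ to be $1/k$ times the integral of $\xi$ over that loop.

As the center of $O$ moves, the branches form a finite covering space of $Y^\circ$ on which $C$ is locally constant. We call a connected component of this covering space a \emph{family} of branches. There are finitely many families modulo $\Gamma_0$.

\begin{Lem}\label{residue}
A subgroup $\Gamma_Y$ of finite index in the stabilizer of $Y$ in $\Gamma_0$ preserves each family of branches and acts by scalars on each component of $Y$. There is a unique self-adjoint operator $R(\beta)$ that vanishes on $V_Y$ and differs from $C(\beta)$ by a scalar. If $Y_1,\dots,Y_k$ are the flats given by the individual components of $Y$, and $\beta_j\subset\beta$ is a branch at $Y_j$, then
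\[
R(\beta)=R(\beta_1)+\dots+R(\beta_k).
\]
\end{Lem}
\begin{proof}
Let $\Gamma_Y$ fix each family and each of the finitely many hyperplanes through $Y$. Every root of such a hyperplane is then an eigenvector of $\Gamma_Y$, and non-orthogonal roots have the same eigenvalue. This proves the first statement.

The operator $C(\beta)$ commutes with $\Gamma_Y$. The commutator subgroup of $\Gamma_Y$ is trivial on $N_Y$ and, by Borel density, Zariski dense in $SU(V_Y)$. So $C(\beta)$ preserves $N_Y$ and is scalar on $V_Y$.

The circles attached to the $Y_j$ generate a torus acting on $O\cap\B^\circ$, in which $\gamma_Y$ is homologous to $\sum\gamma_{Y_j}$. Hence $C(\beta)=\sum C(\beta_j)$, and the last formula follows.
\end{proof}

We call $R(\beta)$ the \emph{residue}. At a hyperplane $H$ it has the form $\kappa(\beta)\pi_H$, and by hypothesis some $\kappa(\beta)$ is nonzero. The \emph{spread} of a residue is its largest eigenvalue minus its smallest, the eigenvalue $0$ included. Let $\Delta$ be the largest spread over all branches at all flats of positive dimension. Then $0<\Delta<\infty$.

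\begin{Lem}\label{average}
Let $\beta$ be a branch at $Y$. There are numbers $\bar\kappa_H$ with $|\bar\kappa_H|\le\Delta$, for $H\supset Y$, such that for every flat $F\supset Y$ the operator $\sum_{H\supset F}\bar\kappa_H\pi_H$ is a convex combination of residues of branches at $F$. For $F=Y$ it equals $R(\beta)$.
\end{Lem}
\begin{proof}
Average $\xi$ over the sheets of $\beta\to O\cap\B^\circ$. The integral of the averaged form over $\gamma_F$ is a convex combination of the $C(\beta')$, for branches $\beta'\subset\beta$ at $F$. Taking $F=H$ defines $\bar\kappa_H$. Now $O\cap\B^\circ$ is the complement of a central arrangement in a ball, and in its first homology $\gamma_F=\sum_{H\supset F}\gamma_H$. This proves the statement up to scalars. The scalars are zero because all the operators vanish on $V_Y$.
\end{proof}

Let $d=\dim Y$. A \emph{test} at $Y$ is a linear functional on operators of one of two kinds:
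\begin{itemize}
\item $\varphi_v(R)=h(Rv,v)$, for a unit vector $v$ in a component of $Y$;
\item $\tau_Y(R)$, the trace of the compression of $R$ to $V_Y$, divided by $d+1$.
\end{itemize}
Tests are $\Gamma_Y$-invariant and take the value $1$ on the identity. The extreme eigenvalues of $R(\beta)$ are values of tests, with $\tau_Y$ giving the eigenvalue $0$. If $\beta'$ is a branch at a flat $Z$ of codimension one in $Y$, with unit normal $w$, then
\begin{equation}\label{tau}
\tau_Y(R(\beta'))=\frac{\varphi_w(R(\beta'))}{d+1}.
\end{equation}
So the value of any test at $Y$ on $R(\beta')$ lies between the extreme eigenvalues of $R(\beta')$.

Let $x$ denote the first Chern class of the tautological line bundle $\ell$ on a ball quotient. It is a K\"ahler class. The next lemma is the central step.

\begin{Lem}\label{balance}
Let $\beta$ be a branch at a flat $Y$ of dimension $d\ge2$. Let $\varphi=\varphi^+-\varphi^-$ be a difference of two tests at $Y$, and put $t=\varphi(R(\beta))$. For a suitable subgroup $\Gamma_1\subset\Gamma_Y$ of finite index, on $\bar Y=\Gamma_1\backslash Y$ we have
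\begin{equation}\label{bal}
\sum_Z u_Z\,[Z]=t\,x\qquad\text{in }H^2(\bar Y,\mathbb{R}).
\end{equation}
Here $Z$ runs over the $\Gamma_1$-orbits of flats of codimension one in $Y$. Each $u_Z$ is a convex combination of numbers $\varphi(R(\beta'))-t$, where $\beta'$ is a branch at $Z$ such that $R(\beta')=R(\beta)$ on every component common to $Y$ and $Z$.

If $t>0$, then some $u_Z$ is positive.
\end{Lem}
\begin{proof}
Let $\chi_j$ be the character by which $\Gamma_Y$ acts on the $j$th component. Choose $\Gamma_1$ so that each $\chi_j$ lifts to a homomorphism to $\mathbb{R}$. Then there are smooth functions $f_j:Y\to U(1)$ with $f_j(gy)=\chi_j(g)f_j(y)$ for $g\in\Gamma_1$. In the $j$th component choose a vector $n_j$ orthogonal to none of the roots lying there, and put $\nu(y)=\sum_jf_j(y)n_j$.

Let $L=\{z\in V_Y: h(z,z)=-1\}$ be the unit circle bundle of $\ell$, and let $L^\circ$ be its part over $Y^\circ$. For a small enough smooth invariant function $\epsilon>0$ on $Y^\circ$, the formula
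\[
z\longmapsto[\,z+\epsilon([z])\,\nu([z])\,]
\]
defines a $\Gamma_1$-equivariant map $L^\circ\to\B^\circ$. Pull back $\B'$ along it, and keep the sheets belonging to the family of $\beta$. On these sheets $\varphi(\xi)$ is a closed invariant real $1$-form. Its average over the sheets is a closed form $\eta$ on $\Gamma_1\backslash L^\circ$.

The fiber $e^{-i\theta}z$ maps to $\gamma_Y$. Since $\varphi$ kills scalars, $\eta$ has integral $t$ over it.

Next take a small loop in $Y^\circ$ around a general point of $Z$, and lift it by a local section of $L$. Use linear coordinates on the ball centered at that point. Write $a$ for the coordinate normal to $Z$ in $Y$, and $b$ for the coordinates normal to $Y$. For suitable $a_0,b_0$ with $|b_0|\ll|a_0|$, the torus $(e^{i\theta}a_0,e^{i\theta'}b_0)$ misses $\A$. Our loop is homotopic to the first factor of this torus, $\gamma_Y$ is the second factor, and $\gamma_Z$ is the diagonal. So the integral $u_Z$ of $\eta$ over the loop is an average of numbers $\varphi(R(\beta'))-t$. Each $\beta'$ that occurs contains a branch in the family of $\beta$. By Lemma \ref{residue}, $R(\beta')$ therefore agrees with $R(\beta)$ on common components.

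We may assume that $\eta$ is invariant under rotation of the fibers. Let $\alpha$ be a connection form on $L$ with integral $1$ over the fibers $e^{i\theta}z$, so that $-d\alpha$ represents $x$. Then $\eta+t\alpha$ descends to a form $\zeta$ on $\Gamma_1\backslash Y^\circ$ with $d\zeta=t\,d\alpha$. The integral of $\zeta$ over a shrinking loop around $Z$ tends to $u_Z$. Stokes' theorem, on any closed surface in $\bar Y$ transverse to the flats, gives (\ref{bal}).

For the last statement, evaluate (\ref{bal}) on a complete curve contained in no $Z$.
\end{proof}

Now take a branch $\beta$ of spread $\Delta$, and tests $\varphi^+,\varphi^-$ that give its largest and smallest eigenvalue. By Lemma \ref{residue} we may discard every component that contains the vector of neither test. This leaves a flat $Y$ with at most two components. If $\dim Y\ge2$, Lemma \ref{balance} gives a branch $\beta'$ at a flat of positive dimension with $\varphi(R(\beta'))>\Delta$. The spread of $\beta'$ then exceeds $\Delta$, which is impossible. So $Y$ is a curve and $\dim N_Y=n-1$. This proves:

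\begin{Thm}\label{first}
If $(\Gamma,\A)$ is hypergeometric, then the largest spread is attained at a flat of dimension one with at most two components. In particular $n\le2r(\A)+1$.
\end{Thm}

Proposition \ref{examples} shows that equality holds for $r=1,2,4$. With (R1) we obtain:

\begin{Cor}\label{nine}
A hypergeometric lattice with no mirror of order two has $n\le9$. The twelve point lattice attains this bound.
\end{Cor}

\begin{Cor}
The monodromy group of cubic threefolds in $PU(10,1)$ has no hypergeometric subgroup of finite index. The same holds for Allcock's lattice in $PU(13,1)$ \cite{A}.
\end{Cor}
\begin{proof}
Put $\mathcal{E}=\mathbb{Z}[e^{2\pi i/3}]$ and $\theta=\sqrt{-3}$. The groups are the projective automorphism groups of Hermitian $\mathcal{E}$-lattices $\Lambda$. For Allcock's group $\Lambda=\theta\Lambda^*$, where $\Lambda^*$ is the dual lattice. For cubic threefolds $\Lambda=\langle3\rangle\oplus\Lambda_0$ with $\Lambda_0=\theta\Lambda_0^*$ \cite{ACT2}. All norms lie in $3\mathbb{Z}$. By Corollary \ref{nine} it suffices to show that no mirror has order two.

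A reflection of order two has a primitive root $v\in\Lambda$ whose norm divides $2h(y,v)$ for all $y\in\Lambda$. The ideal $h(\Lambda,v)$ is $\theta\mathcal{E}$ or $3\mathcal{E}$. Since $3$ does not divide $2\theta$, it must be $3\mathcal{E}$, and $v$ has norm $3$ or $6$. This cannot happen when $\Lambda=\theta\Lambda^*$. In the other case $v=(a,\theta y)$ with $y\in\Lambda_0$ and $a$ prime to $\theta$, so $h(v,v)\equiv3\bmod 9$. Thus $v$ has norm $3$, and the reflection of order six in $v$ preserves $\Lambda$.
\end{proof}

For cubic surfaces, any two nodal hyperplanes that meet are orthogonal \cite{ACT1}. So $r=1$ for the nodal arrangement, while $n=4$.

\begin{Cor}
On no finite unramified cover of the moduli orbifold of smooth cubic surfaces can the exponent along the nodal locus be varied to first order.
\end{Cor}

Thus any hypergeometric description of cubic surfaces must remove a further divisor. In \cite{Do} it consists of surfaces with an Eckardt point.

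\section{Mirrors of Order Two}\label{Two}

In this section $\A$ is a union of $\Gamma$-orbits of mirrors. Call a flat $Z$ of codimension one in $Y$ \emph{routine} if its new component absorbs exactly one component of $Y$, that component has rank at least $9$, and the two have the same type, A or G.

\begin{Lem}\label{angles}
Let $Z\ne Z'$ be routine flats in $Y$ that meet, with unit normals $w,w'\in V_Y$. Then $c=|h(w,w')|^2$ satisfies $c\le1/121$ or $c\ge81/121$.
\end{Lem}
\begin{proof}
If $w$ and $w'$ lie in different components of $Z\cap Z'$, then $c=0$. Otherwise their common component has rank at least $10$, and we use its coordinates from (R2).

The component absorbed in $Z$ is either a block of $a\ge10$ coordinates or the vanishing block. The flat $Z$ is obtained by adding to it one coordinate $x_k$ that lies in no component of $Y$. So $w$ is proportional to $e_k+q$. Here $q$ is supported on the block, with $|q|^2=1/a$ in the first case and $q=0$ in the second. Likewise $w'$ is proportional to $e_{k'}+q'$. Both $|q|^2$ and $|q'|^2$ are at most $1/10$. If $k\ne k'$, then
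\[
c\le\frac{|q|^2}{1+|q|^2}\cdot\frac{|q'|^2}{1+|q'|^2}\le\frac1{121}.
\]
If $k=k'$, then $c\ge(9/10)^2/(11/10)^2=81/121$.
\end{proof}

\begin{Lem}\label{hodge}
In Lemma \ref{balance} suppose that $3\le d\le15$ and $t>0$. Suppose also that every $Z$ with $u_Z>0$ is routine and satisfies $u_Z\le b$. Then $t<170\,b$. If $d=3$, then $t<6b$.
\end{Lem}
\begin{proof}
Let $\Sigma\subset\bar Y$ be a complete smooth surface cut out by general hyperplane sections. It is transverse to the flats, and $\pi_1(\Sigma)\to\Gamma_1$ is onto by the Lefschetz theorem \cite{GM}. Each $Z$ cuts out an immersed curve $C_Z$ in $\Sigma$. The normal bundle of $Z$ in $Y$ is $\mathrm{Hom}(\ell,\mathbb{C}w)$, so that of $C_Z$ has degree $-x\cdot C_Z$.

From now on, sum only over those $Z$ with $u_Z>0$. Put
\[
D=\sum u_ZC_Z,\qquad M=\sum u_Z^2\,(x\cdot C_Z),\qquad I=\sum u_Zu_{Z'},
\]
where the last sum is over all crossings of an ordered pair of distinct local branches of $D$. Then $M>0$ and $D^2=I-M$. By (\ref{bal}), $D$ is homologous to $tx+D'$, where $D'$ is effective and has no component in common with $D$. Hence
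\begin{equation}\label{lower}
I-M=D^2\ge t\,(x\cdot D)\ge(t/b)\,M.
\end{equation}

We bound $I$ from above using local coefficients. The real space of self-adjoint operators on $\mathrm{Sym}^2V_Y$ has an irreducible summand $\mathbb{W}$ of highest weight $(2,0,\dots,0,-2)$. For a unit vector $w$, let $\sigma_w$ be the component in $\mathbb{W}$ of the orthogonal projection onto $w^2$. Scale the trace form by a positive constant so that $\langle\sigma_w,\sigma_w\rangle=1$. Then $\langle\sigma_w,\sigma_{w'}\rangle=J(c)$, where $c=|h(w,w')|^2$ and
\[
J(c)=\frac{(d+2)(d+3)c^2-4(d+2)c+2}{d(d+1)}.
\]
For a definite form this is the addition formula for the second zonal polynomial of $\mathbb{P}^d$ \cite{DGS}. It is an algebraic identity, so it holds in every signature. If $c\ge81/121$, then $(d+3)c\ge4$ and the numerator is at least $2$. So by Lemma \ref{angles}, at every crossing
\[
J(c)\ge\varepsilon_d:=\frac{2-4(d+2)/121}{d(d+1)}.
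\]

The local system $\mathbb{W}$ on $\Sigma$ is a polarized real variation of Hodge structure of weight $0$. Its Hodge decomposition at a point $y\in Y$ is given by the circle acting by scalars on the line $y$ and trivially on $y^\perp$. The trace form is positive on vectors of type $(0,0)$. If $w$ is the normal of $Z$, then $\sigma_w$ is a flat section along $C_Z$. It has type $(0,0)$, because $w\perp y$ for $y\in Z$. So the cycle class
\[
o=\sum u_Z\,[C_Z\otimes\sigma_w]\in H^2(\Sigma,\mathbb{W})
\]
is real and of type $(1,1)$.

By Borel density $\mathbb{W}$ has no invariants, so $H^4(\Sigma,\mathbb{W})=0$ and $o$ is primitive. The Hodge--Riemann relations for polarized variations on a compact K\"ahler manifold (Deligne; see \cite[\S2]{Z}) say that a real primitive class of type $(1,1)$ on a surface has non-positive square. Therefore
\[
0\ge o\cdot o=\sum u_Zu_{Z'}J(c)-M\ge\varepsilon_dI-M.
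\]
With (\ref{lower}) this gives $t/b\le1/\varepsilon_d-1$. Finally $1/\varepsilon_3<7$, and $1/\varepsilon_d\le1/\varepsilon_{15}<167$.
\end{proof}

We first apply this to arbitrary finite covers. Let $\A$ consist of all the mirrors, and suppose that $\Gamma$ is hypergeometric with $n\ge20000$. Put $\delta=0.0056$.

\begin{Lem}\label{delete}
Some branch at a flat of dimension $15$ has spread at least $(1-\delta)\Delta$.
\end{Lem}
\begin{proof}
By Theorem \ref{first} there is a branch $\beta$ of spread $\Delta$ at a curve $Y$ with at most two components. The larger component $P$ is of type A or G, with $a\ge10000$ coordinates. For a set $S$ of $14$ of these coordinates, let $F_S$ be the intersection of the hyperplanes through $Y$ that involve no coordinate in $S$. It has dimension $15$.

Average the operators $\sum_{H\supset F_S}\bar\kappa_H\pi_H$ of Lemma \ref{average} over all $S$. A coordinate hyperplane of $P$ survives with probability $p_1=(a-14)/a$, and a link with probability $p_2=p_1(a-15)/(a-1)$. So the average is
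\[
R(\beta)-(1-p_2)R_P+(p_1-p_2)K.
\]
Here $R_P$ is the part of $R(\beta)$ on $P$, and $K$ is the sum of the $\bar\kappa_H\pi_H$ over the coordinate hyperplanes of $P$.

By Lemma \ref{residue}, $R_P$ is itself a residue, so it has spread at most $\Delta$. The operator $K$ is diagonal, with spread at most $2\Delta$. Also $1-p_2\le28/a$ and $0\le p_1-p_2\le14/a$. Spread is a seminorm on the self-adjoint operators vanishing on $V_Y$, so the average has spread at least $(1-56/a)\Delta\ge(1-\delta)\Delta$. It is a convex combination of residues at the flats $F_S$, and one of these must have spread at least as large.
\end{proof}

Define a \emph{state} at a flat $Y$ to be a branch $\beta$ together with tests $\varphi^+,\varphi^-$ such that
\begin{itemize}
\item $t=\varphi^+(R(\beta))-\varphi^-(R(\beta))\ge(1-\delta)\Delta$, and
\item every component of $Y$ contains the vector of one of the two tests.
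\end{itemize}
Thus $Y$ has at most two components, and only one if $\tau_Y$ is among the tests.

\begin{Lem}\label{move}
Take a state at $Y$ with $\dim Y\ge2$, and a flat $Z$ with $u_Z>0$ in Lemma \ref{balance}. Then there is a state at $Z$. It uses $\tau_Z$ only if the given state uses $\tau_Y$.
\end{Lem}
\begin{proof}
Choose $\beta'$ as in Lemma \ref{balance} with $\varphi(R(\beta'))>t$, and let $w$ be the normal of $Z$.

If both tests are given by vectors, keep them. The new component must absorb a component of $Y$, since otherwise $\varphi(R(\beta'))=t$. So we have a state.

Otherwise, by symmetry, suppose that $\varphi^+=\varphi_v$ and $\varphi^-=\tau_Y$. If $\varphi_w(R(\beta'))<0$, then by (\ref{tau}) the tests $\varphi_v,\varphi_w$ give a state. If $\varphi_w(R(\beta'))\ge0$, then $\varphi_v(R(\beta'))>t$. In that case the new component absorbs the only component of $Y$, and $\varphi_v,\tau_Z$ give a state.
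\end{proof}

Lemma \ref{delete} gives a state of dimension at least $15$, after discarding unused components. By Lemmas \ref{balance} and \ref{move} there is then a state of dimension exactly $15$. One of its components has rank at least $9$.

Starting there, move to $Z$ whenever some $Z$ with $u_Z>0$ is \emph{not} routine. Each such move does one of the following.
\begin{enumerate}
\item It creates a second component. This uses up the test $\tau$, so it happens at most once.
\item It merges two components. No test $\tau$ is left afterwards, so this happens at most once.
\item It enlarges a component of rank at most $8$. This happens at most $8$ times.
\item It turns a component of rank at least $9$ from type A into type G. This happens at most twice.
\end{enumerate}
So we stop after at most $12$ moves, at a state of dimension between $3$ and $15$ in which every $Z$ with $u_Z>0$ is routine. No residue has spread greater than $\Delta$, so $u_Z\le\Delta-t\le\delta\Delta$. Lemma \ref{hodge} now gives $1-\delta<170\,\delta$, which is false. This proves:

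\begin{Thm}\label{second}
No lattice in $PU(n,1)$ with $n\ge20000$ is hypergeometric.
\end{Thm}

On the mirror complement itself the residues are more symmetric, and the bound is much better.

\begin{Thm}\label{third}
Let $\Gamma$ be a lattice in $PU(n,1)$ with $n\ge16$, and let $\Pi$ be the orbifold fundamental group of its mirror complement. Then $H^1(\Pi,\g)=0$. In particular the uniformizing representation $\Pi\to PGL(V)$ is locally rigid.
\end{Thm}
\begin{proof}
Let $\xi\in H^1(\Pi,\g)$ be a real class. Here $\B'=\B^\circ$, so each mirror $H$ has a single \emph{weight} $\kappa_H$, and the weights are $\Gamma$-invariant. If they all vanish, then $\xi$ comes from $H^1(\Gamma,\g)$, which is zero \cite{W,GR}.

Suppose they do not all vanish. Then $\xi$ descends to the complement of the mirrors of nonzero weight, and we take these as $\A$. By Lemma \ref{average}, the residue at $Y$ is $\sum_{H\supset Y}\kappa_H\pi_H$. By Schur's lemma it acts on each component $P$ as a scalar $e(P)$, the sum of the weights in $P$ divided by its rank. If links have weight $2$ and coordinate hyperplanes have weight $\lambda$, with $\lambda=0$ when there are none, then
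\[
e(A_k)=k+1,\qquad e(G(m,p,k))=\lambda+m(k-1).
\]

By Theorem \ref{first} some component has rank at least $8$. By (R2) it has a parabolic subgroup $A_3\times A_2$ whose mirrors are all conjugate. Rescale $\xi$ so that they have weight $2$.

Let $\mathcal{Q}$ be the set of components $Q$ with group $A_2$, $G(m,p,3)$ or $F_4$ such that
\begin{itemize}
\item $Q$ has a parabolic subgroup $A_2$ of weight $2$, and
\item some flat has exactly two components, $Q$ and an $A_3$ of weight $2$.
\end{itemize}
This set is not empty. Choose $Q\in\mathcal{Q}$ with $e(Q)$ least, so that $e(Q)\le3$. Call a flat \emph{admissible} if it has exactly two components, $Q$ and a component $P$ with a parabolic subgroup $A_3$ of weight $2$.

Let $Y$ be admissible, and let $Z\subset Y$ have a new component $Q'$ absorbing only $Q$. We claim that $e(Q')\ge e(Q)$. If all mirrors of $Q'$ are conjugate, they all have weight $2$, and passing from $Q$ to $Q'$ adds positive semidefinite operators to the residue. Otherwise (R3) leaves two cases. Either $Q'\in\mathcal{Q}$, and minimality applies. Or $Q'=G(m,p,4)$; then $Q=G(m,p,3)$, because $e(A_3)=4>e(Q)$, and so $e(Q')=e(Q)+m$. This proves the claim.

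Apply Lemma \ref{balance} to an admissible flat with $t=e(P)-e(Q)>0$, using a unit vector of $P$ and one of $Q$ as tests. Then $u_Z=0$ if the new component absorbs nothing, $u_Z=-t$ if it absorbs both components, and $u_Z\le0$ if it absorbs only $Q$. So $u_Z>0$ is possible only when the new component $P'$ absorbs just $P$, and then $u_Z=e(P')-e(P)$. Starting from $P=A_3$ and repeating, we reach an admissible curve.

Put $s=n-3-\operatorname{rank}Q$, so that $s\ge9$. The component $P$ of that curve has rank $s+2$. There are two cases.

Suppose first that some admissible flat $Y$ has $P=G(m,p,s)$ of type G. Then $\dim Y=3$. The group $P$ has a parabolic subgroup $G(m,p,3)\times A_3$, whose first factor lies in $\mathcal{Q}$. By minimality,
\[
t=e(P)-e(Q)\ge e(P)-e(G(m,p,3))=m(s-3)\ge6m.
\]
Every $Z$ with $u_Z>0$ is routine and has $u_Z=m$. This contradicts Lemma \ref{hodge}.

Otherwise no admissible flat has a component $P$ of type G and rank at least $s$. Our curve then has $P=A_{s+2}$, and it lies in an admissible flat $Y$ of dimension $3$ with $P=A_s$. There $t\ge s+1-3\ge7$, and every $Z$ with $u_Z>0$ is routine and has $u_Z=1$. This again contradicts Lemma \ref{hodge}.
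\end{proof}

Theorems \ref{first}, \ref{second} and \ref{third}, with Corollary \ref{nine} and Proposition \ref{examples}, give the Main Theorem.

\section{Further Remarks}\label{Rem}

The inequality $n\le2r+1$ and the bound $9$ are sharp. The constants $16$ and $20000$ are presumably not. The eleven point lattice with weights $(1/6,\dots,1/6,1/3)$ has dimension $8$, and it deforms through weights $(\mu,\dots,\mu,2-10\mu)$ without breaking its symmetry. So the true threshold in Theorem \ref{third} lies between $9$ and $16$. I know of no hypergeometric lattice of dimension greater than $9$. Excluding one would require a finer treatment of the components of rank at least $5$, all of which have mirrors of order two.

Some restriction on the arrangement is needed in Theorem \ref{second}. Let $\Gamma$ be a torsion free arithmetic lattice with infinitely many orbits of hyperplanes of finite covolume. Each orbit gives a cycle class in the finite dimensional space $H^2(\Gamma,\g)$, with the traceless part of $\pi_H$ as coefficient. By the residue sequence, any linear relation among these classes produces a class $\xi$ as in Definition \ref{hyp}. Such first order deformations exist in every dimension, and Theorem \ref{first} shows that their arrangements must have $r\ge(n-1)/2$. Whether any of them can be integrated in high dimension is not decided here.

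Finally, nothing above shows that lattices of large dimension are arithmetic. What it shows is that in large dimension no lattice, and so no non-arithmetic one, can be found by specializing the exponents in a family of local systems on a finite cover of its mirror complement.

\end{document}
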